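\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,theorem}
\newcommand{\proofend}{\hfill $\blacklozenge$}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zn}{\Z/n\Z}
\newcommand{\ind}{\operatorname{ind}}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
{\theorembodyfont{\rmfamily}\newtheorem{defi}[equation]{Definition}}

\begin{document}

\title{A sharp bound in Waring's problem for finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and results}

Let $\F_q$ be the field with $q=p^d$ elements, where $p$ is prime, and let $k$
divide $q-1$. The \emph{Waring number} $g(k,q)$ is the least $g$ such that
every element of $\F_q$ is a sum of $g$ $k$th powers. The nonzero $k$th powers
are the $n$th roots of unity, where $n=(q-1)/k$. Hence $g(k,q)$ exists if and
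only if $d$ is the order of $p$ modulo $n$.

Winterhof and van de Woestijne \cite{WW} proved that
\begin{equation}\label{EqMain}
  g(k,q)=\frac{d(p-1)}2
\end{equation}
when $n$ is a prime and $p$ is a primitive root modulo $n$, and they noted the
same value for $n=4$ and $p\equiv3\pmod 4$. Kononen \cite{Ko} extended
\eqref{EqMain} to powers $n$ of an odd prime, still assuming that $p$ is a
primitive root modulo $n$. Podest\'a and Videla \cite{PV2} derived this
extension from a general reduction formula.

For arbitrary $n$ there are upper bounds. Winterhof \cite{Wi} showed that
$g(k,q)$ is at most $d\cdot g\bigl((p-1)/\gcd(n,p-1),p\bigr)$. When
$\gcd(n,p-1)=1$, and in particular for all binary fields, this is only the
trivial bound $d(p-1)$. Cipra \cite{Ci} proved $g(k,q)=O(dk^{1/d})$, and
Cochrane and Cipra \cite{CC} proved $g(k,q)\le633(2k)^{\log4/\log n}$. These
estimates are strong for large $n$, but say little when $n$ is of the size of
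a power of $d$.

We remove all hypotheses on $n>1$ from the upper bound in \eqref{EqMain}. For
odd $p$ we also determine exactly when \eqref{EqMain} holds.

\begin{theorem}\label{Thm1}
  Let $q=p^d$, and let $k<q-1$ be a divisor of $q-1$ for which $g(k,q)$
  exists. Then
  $$ g(k,q)\le\frac{d(p-1)}2. $$
\end{theorem}

\begin{theorem}\label{Thm2}
  If $p$ is odd, then equality holds in Theorem \ref{Thm1} if and only if
  $n=(q-1)/k$ is a prime power and $p$ is a primitive root modulo $n$.
\end{theorem}

{\em Remarks}. 1. The bound is attained for every $p$: take $n=2$, or $n=3$ if
$p=2$. It is attained with arbitrarily large $d$ if, for instance,
$p\equiv2,5\pmod9$ and $n=3^j$. The case $k=q-1$ has to be excluded, since
$g(p-1,p)=p-1$.

2. We expect Theorem \ref{Thm2} to hold for $p=2$ too, but we have not proved
its ``only if'' part there. For $p=2$, Theorem \ref{Thm1} and Lemma
\ref{LemReduce} show only that equality forces $2$ to have even order modulo
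every prime divisor of $n$.

3. By the link with coding theory in \cite{He}, the case $p=2$ of Theorem
\ref{Thm1} says that a binary cyclic code with an irreducible generator
polynomial of degree $d\ge2$ has covering radius at most $d/2$.

4. The number $g(k,q)$ is also the directed diameter of a generalized Paley
graph \cite{PV1}. For orbital graphs of affine primitive groups, Mar\'oti and
Skresanov \cite[Proposition 3.1]{MS} give the bound $d(p-1)$ for the directed
diameter, and $d(p-1)/2$ for the undirected diameter when $p$ is odd. For
generalized Paley graphs, Theorem \ref{Thm1} gives the smaller bound in the
directed case and for all $p$.

\medskip

In Section \ref{SecRef} we reduce the problem to finding symmetric matrices of
a prescribed shape whose kernel has dimension at most one. The reduction is
proved in Section \ref{SecAlg}, using divided powers in the group algebra of
$\F_q$. It was suggested by the theory of ear decompositions of binary
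matroids. These bound the covering radius (Sol\'e and Zaslavsky \cite{SZ}; see
also \cite{BBN}), and they are governed by the rank of an alternating form
(Szegedy and Szegedy \cite{SS}). Section \ref{SecCyc} contains bounds for
cyclotomic numbers. These are used in Section \ref{SecCon} to find the
matrices. The two theorems are deduced in Section \ref{SecProof}.

\section{A reformulation in terms of matrices}\label{SecRef}

Fix $p$. For $n$ prime to $p$, let $d(n)$ be the order of $p$ modulo $n$, and
put
$$ G(n)=g\bigl((p^{d(n)}-1)/n,\;p^{d(n)}\bigr). $$
Until Section \ref{SecProof} we assume that $n\ge3$ is odd, and we write
$d=d(n)$ and $q=p^d$. Let $\Gamma\subseteq\F_q^*$ be the group of $n$th roots
of unity, and let $S_j$ be the set of sums of at most $j$ elements of $\Gamma$.
Each $S_j$ is stable under multiplication by $\Gamma$, and $G(n)$ is the least
$j$ with $S_j=\F_q$.

Let $K$ be an algebraic closure of $\F_q$, and put
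$$ P=\{1,p,\ldots,p^{d-1}\}\subseteq\Zn,\qquad C=(\Zn)\setminus P. $$
Vectors indexed by $P$ or by $C$ are extended by zero to all of $\Zn$. If
$u\in P$ is the class of $p^i$, we write $a_u=a^{p^i}$ for $a\in\F_q$. Thus
$(a\gamma)_u=a_u\gamma^u$ for $\gamma\in\Gamma$. For $y\in K^C$,
$\lambda\in K^P$ and $c\in\Zn$, define
$$
  B_y=(y_{u+v})_{u,v\in P},\qquad
  Q_c(\lambda)=\sum_{u+v=c}\lambda_u\lambda_v,\qquad
  a\lambda=(a_u\lambda_u)_{u\in P}.
$$
The matrix $B_y$ is symmetric. For $p=2$ it is alternating, because $2u\in P$
for all $u\in P$. We use the same notation over extension fields of $K$.

\begin{defi}
  Let $p$ be odd and $a\in\F_q^*$. We call $y\in K^C$ \emph{suitable for $a$}
  if the kernel of $B_y$ is a line $K\lambda$, and there are
  $c,c'\in C\setminus\{0\}$ with $Q_c(\lambda)\ne0$ and $Q_{c'}(a\lambda)\ne0$.
\end{defi}

The next two results connect these matrices with Waring's problem.

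\begin{prop}\label{PropTwo}
  Let $p=2$. If some $B_y$ has rank at least $d-1$, then $G(n)\le d/2$.
\end{prop}

\begin{prop}\label{PropOdd}
  Let $p$ be odd and $N=d(p-1)/2$. If some $y$ is suitable for $a\in\F_q^*$,
  then $a\in S_{N-1}$.
\end{prop}

We will verify their hypotheses in the following cases.

\begin{theorem}\label{ThmOdd}
  Let $p$ be odd, and assume one of the following, where $r<s$ denote odd
  primes:
  \begin{enumerate}
    \item[\rm(i)] $n=r$ and $d<r-1$;
    \item[\rm(ii)] $n=r^2$ and $d=d(r)=r-1$;
    \item[\rm(iii)] $n=rs$, $d(r)=r-1$ and $d(s)=s-1$.
  \end{enumerate}
  Then for every $a\in\F_q^*$ there is a $y$ that is suitable for $a$.
\end{theorem}

\begin{theorem}\label{ThmTwo}
  Let $p=2$ and let $n$ be prime. If $d$ is even, or if $2d\ne n-1$, then some
  $B_y$ has rank at least $d-1$.
\end{theorem}

\section{Proof of Propositions \ref{PropTwo} and \ref{PropOdd}}\label{SecAlg}

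Let $R$ be the group algebra over $K$ of the additive group of $\F_q$. We
identify $\Phi=\sum_a\Phi(a)[a]\in R$ with the function $a\mapsto\Phi(a)$. If
two elements are supported on $S_i$ and $S_j$, their product is supported on
$S_{i+j}$.

The monomials $a^\alpha=\prod_ua_u^{\alpha_u}$, with
$\alpha\in\{0,\ldots,p-1\}^P$, are the functions $1,a,\ldots,a^{q-1}$. They
form a basis of the space of functions on $\F_q$. By the \emph{degree} of a
function we mean its total degree in the $a_u$ when written in this basis.
Put $E(x)=\sum_{i<p}x^i/i!$. The rule
$$
  [a]\longmapsto\prod_{u\in P}E(a_ue_u)
     =\sum_\alpha a^\alpha\,\frac{e^\alpha}{\alpha!}
$$
defines an algebra homomorphism from $R$ to $K[e_u:u\in P]/(e_u^p:u\in P)$. It
is bijective because the $a^\alpha$ form a basis, and we identify the two
algebras. Let $I$ be the ideal generated by the $e_u$. Every $z\in I$ has
$z^p=0$. In particular, any other basis of the linear forms in the $e_u$ gives
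a presentation of $R$ of the same shape.

The sum $\sum_aa^M$ is $-1$ if $M$ is a positive multiple of $q-1$, and it is
$0$ for all other $M\ge0$. So for $\alpha\ne0$ the element $e^\alpha/\alpha!$
is the function $-\prod_ua_u^{p-1-\alpha_u}$. This has two consequences. For
$j\ge1$, the ideal $I^j$ consists of the functions of degree at most
$d(p-1)-j$. Also, multiplication by $e_u$ acts on $I$ as
$-\partial/\partial a_u$.

\begin{lemma}\label{LemDivided}
  Let $f\in R$ be supported on $S_1$, and suppose $f=\sum_lz_lz_l'$ with
  $z_l,z_l'\in I$. Then the coefficient of $T^j$ in $\prod_lE(Tz_lz_l')$ is
  supported on $S_j$.
\end{lemma}

\paragraph*{Proof.}
Let $W$ be the ring of Witt vectors of $K$. It is a discrete valuation ring of
characteristic zero with $W/pW=K$. Let $\tilde R$ be the group algebra of
$\F_q$ over $W$. Choose lifts $\tilde z_l,\tilde z_l',\tilde f\in\tilde R$,
with $\tilde f$ supported on $S_1$. Then
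$\tilde f=pw+\sum_l\tilde z_l\tilde z_l'$ for some $w\in\tilde R$.

Let $m\ge p$ and $b=\lfloor m/p\rfloor$. Both $\tilde z_l^{\,p}$ and
$(\tilde z_l')^p$ lie in $p\tilde R$, so $(\tilde z_l\tilde z_l')^m\in
p^{2b}\tilde R$. As $v_p(m!)=b+v_p(b!)<2b$, we get
$(\tilde z_l\tilde z_l')^m/m!\in p\tilde R$. We also have
$(pw)^m/m!\in p\tilde R$ for all $m\ge1$. Therefore
$$ \exp(T\tilde f)=\exp(Tpw)\prod_l\exp(T\tilde z_l\tilde z_l') $$
has coefficients in $\tilde R$ and reduces to $\prod_lE(Tz_lz_l')$ modulo $p$.
Its coefficient $\tilde f^j/j!$ is supported on $S_j$. \proofend

\medskip

For $y\in K^C$, put $x_\gamma=n^{-1}\sum_cy_c\gamma^{-c}$ and
$f_y=\sum_{\gamma\in\Gamma}x_\gamma([\gamma]-[0])$. This element is supported
on $S_1$. Since $\sum_\gamma x_\gamma\gamma^c=y_c$, we have
\begin{equation}\label{EqF}
  f_y=\sum_{\alpha\ne0}y_{\langle\alpha\rangle}\frac{e^\alpha}{\alpha!},
  \qquad\text{where }\langle\alpha\rangle=\sum_u\alpha_uu\in\Zn.
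\end{equation}
There are no linear terms, because $y$ vanishes on $P$.

\begin{lemma}\label{LemRank}
  Let $B_y$ have rank $\rho$. There are independent linear forms
  $\epsilon_1,\ldots,\epsilon_\rho$ in the $e_u$, vanishing on
  $\ker B_y\subseteq K^P$, and an element $\Phi$ supported on
  $S_{\rho(p-1)/2}$, such that
  $$
    \Phi\equiv(\epsilon_1\cdots\epsilon_\rho)^{p-1}\pmod{I^{\rho(p-1)+1}}.
  $$
\end{lemma}

\paragraph*{Proof.}
For odd $p$, the quadratic part of \eqref{EqF} is
$\frac12\sum_{u,v}y_{u+v}e_ue_v$, which can be diagonalised as
$\sum_{i\le\rho}\epsilon_i^2$. For $p=2$, it is the sum of $y_{u+v}e_ue_v$ over
all unordered pairs of distinct $u,v$. In that case squares of linear forms
vanish in $R$, and the normal form of alternating matrices turns the quadratic
part into $\sum_{i\le\rho/2}\epsilon_{2i-1}\epsilon_{2i}$.

The rest of $f_y$ is a sum of products $zz'$ with $z\in I$ and $z'\in I^2$.
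Apply Lemma \ref{LemDivided} with $j=\rho(p-1)/2$. Modulo $I^{2j+1}$, the
element it provides is the coefficient of $T^j$ in $\prod_iE(T\epsilon_i^2)$,
respectively in $\prod_i(1+T\epsilon_{2i-1}\epsilon_{2i})$. As
$\epsilon_i^p=0$, this coefficient is a nonzero multiple of
$(\epsilon_1\cdots\epsilon_\rho)^{p-1}$. \proofend

\paragraph*{Proof of Proposition \ref{PropTwo}.}
The rank $\rho$ is even, so $\rho=2\lfloor d/2\rfloor$. Lemma \ref{LemRank}
gives a nonzero function $\Phi$ of degree at most $1$ that is supported on
$S_{\rho/2}$. For $a\ne0$, the function $\gamma\mapsto\Phi(a\gamma)$ is a
nontrivial linear combination of the distinct characters $1$ and $\gamma^u$
($u\in P$) of $\Gamma$, so it is not zero. Hence some $a\gamma$, and with it
$a$, lies in $S_{\rho/2}$. \proofend

\paragraph*{Proof of Proposition \ref{PropOdd}.}
Take $\lambda,c,c'$ as in the definition of suitability, and take
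$\Phi,\epsilon_1,\ldots,\epsilon_{d-1}$ from Lemma \ref{LemRank}. Choose a
linear form $\epsilon_d$ with value $1$ at $\lambda$. Let $z\in K^C$ be the
$c$th unit vector, and put
$$ \Psi=\Phi\cdot f_z^{(p-3)/2}. $$
This element is supported on $S_{N-1}$. The quadratic part of $f_z$ is
$\frac12Q_c(e)$, which is congruent to $\frac12Q_c(\lambda)\epsilon_d^2$ modulo
$\epsilon_1,\ldots,\epsilon_{d-1}$. So for some $\kappa\ne0$,
$$
  \Psi\equiv\kappa\,(\epsilon_1\cdots\epsilon_{d-1})^{p-1}\epsilon_d^{p-3}
  \pmod{I^{2N-1}}.
$$
Thus $\Psi$ is a function of degree exactly $2$, and $\epsilon_i\Psi$ is a
constant function for $i<d$. The quadratic part of $\Psi$ is therefore killed
by the $d-1$ directional derivatives given by these $\epsilon_i$. Their
directions span the kernel of the linear form $\sum_u\lambda_ua_u$, so the
quadratic part is $\kappa'(\sum_u\lambda_ua_u)^2$ with $\kappa'\ne0$.

Expand $\gamma\mapsto\Psi(a\gamma)$ in characters of $\Gamma$. The terms of
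degree below $2$ contribute only to $1$ and to the $\gamma^u$ with $u\in P$.
Hence the coefficient of $\gamma^{c'}$ is $\kappa'Q_{c'}(a\lambda)\ne0$. It
follows that some $a\gamma$, and with it $a$, lies in $S_{N-1}$. \proofend

\section{Upper bounds for cyclotomic numbers}\label{SecCyc}

For a subgroup $U$ of $(\Zn)^*$, let $t(U)$ be the number of $x\in U$ with
$1+x\in U$. Put $\theta(U)=1$ if $-1\in U$, and $\theta(U)=0$ otherwise. We
abbreviate $t=t(P)$ and $\theta=\theta(P)$.

The first Lemma is a case of \cite[Theorem 1.1]{BHKM}. We include a short proof
by Stepanov's method, in the style of \cite{HP}, because we need a variant of
it afterwards.

\begin{lemma}\label{LemPrime}
  If $r$ is prime and $U$ is a proper subgroup of $\F_r^*$, then
  $2t(U)+\theta(U)<|U|$.
\end{lemma}

\paragraph*{Proof.}
Let $m=|U|$. The polynomial $(1+X)^{m+1}-X^{m+1}-1$ over $\F_r$ has degree $m$,
as $m+1<r$. It has a multiple root at every $x$ counted by $t(U)$. It also
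vanishes at $0$, and at $-1$ if $-1\in U$, since $m$ is then even. So
$2t(U)+1+\theta(U)\le m$. \proofend

\begin{lemma}\label{LemCyc}
  In each case of Theorem \ref{ThmOdd} we have $2t+\theta<d$.
\end{lemma}

\paragraph*{Proof.}
Case (i) is Lemma \ref{LemPrime}.

In case (ii), $P$ consists of the solutions of $x^{r-1}\equiv1\pmod{r^2}$, and
these are distinct modulo $r$. The reduction modulo $r$ of
$((1+X)^r-X^r-1)/r$ has degree $r-1=d$. It vanishes at $0$ and $-1$, and has a
multiple root at every $x$ counted by $t$. So $2t+2\le d$.

In case (iii), put $b=\gcd(r-1,s-1)$, $r-1=bm$ and $s-1=bm'$. Then $m<m'$, and
both $b$ and $d=bmm'$ are even. It therefore suffices to show that $t<d/2$.
Let $\ind_r$ and $\ind_s$ be the discrete logarithms to the base $p$ in
$\F_r^*$ and $\F_s^*$, reduced modulo $b$. Then $P$ consists of the units $x$
with $\ind_rx=\ind_sx$. Let $t_{ij}$ count the $x\in\F_r\setminus\{0,-1\}$ with
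$\ind_rx=i$ and $\ind_r(1+x)=j$, and define $t'_{ij}$ in the same way for $s$.
The Chinese remainder theorem gives $t=\sum_{i,j}t_{ij}t'_{ij}$. We use
Wilson's identities \cite[Lemma 2.2]{BHKM}
$$
  \sum_{i,j}t_{ij}=bm-1,\qquad\sum_{i,j}t_{ij}(t_{ij}-1)=(m-1)(m-2),
$$
and the corresponding ones for $s$.

Suppose $m\ge2$. Then $(b/2-1)m^2\ge(b-2)m>(b-3)m+1$, so
$$ \sum t_{ij}^2=m^2+(b-3)m+1<bm^2/2. $$
The same holds for $m'$, and the Cauchy--Schwarz inequality gives $t<d/2$.

Suppose $m=1$. Then $b-1$ of the $t_{ij}$ equal $1$ and the others vanish. Put
$w=\sqrt{b-1}$. Applying Cauchy--Schwarz to the numbers $\max(t'_{ij}-1,0)$,
whose squares are at most $t'_{ij}(t'_{ij}-1)$, we find
$$ t\le w^2+w\sqrt{(m'-1)(m'-2)}. $$
If $m'=2$, this reads $t\le b-1<d/2$. If $m'\ge3$, we bound the root by
$m'-\frac32$ and obtain
$$
  \tfrac d2-t\ge\tfrac12(w-1)^2m'-w^2+\tfrac32w\ge\tfrac12(w^2-3w+3)>0.
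$$
\proofend

\begin{lemma}\label{LemUnion}
  Let $n$ be prime, $d$ odd and $2d\ne n-1$. For distinct $u,u'\in P$, the set
  $(u+P)\cup(u'+P)$ contains more than $d$ elements of $C$.
\end{lemma}

\paragraph*{Proof.}
Put $\tau(c)=|P\cap(c+P)|$. As $d$ is odd, $U=P\cup-P$ is a subgroup of
$\F_n^*$ of order $2d$, and it is proper by assumption. The function $\tau$ is
constant on the cosets of $U$, and it equals $t$ on $U$. By inclusion and
exclusion, $P\cup(u+P)\cup(u'+P)$ has at least $3d-2t-\tau(u-u')$ elements. So
it suffices to show that $2t+\tau(u-u')<d$.

We have $\sum_{c\ne0}\tau(c)=d(d-1)$. If $u-u'\notin U$, this gives
$t+\tau(u-u')\le(d-1)/2$, which is enough.

If $u-u'\in U$, we need $3t<d$. The equation $x+x'=1$ has $t(U)$ solutions in
$U\times U$. It has $t$ solutions in each of $P\times(-P)$, $(-P)\times P$ and
$P\times P$; in the last case, divide by $x'$. Hence $3t\le t(U)<d$, by Lemma
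\ref{LemPrime}. \proofend

\section{Constructions}\label{SecCon}

We work with generic matrices and specialise at the end. A kernel vector of a
generic matrix can be differentiated. If the vector had an unwanted property,
its derivatives would span a space too large for the linear equations they
satisfy. To estimate the ranks involved, we use an absolute value for which
one coordinate of the vector dominates the others.

\subsection{Kernel vectors over valued fields}

\begin{defi}
  A \emph{$\Gamma$-field} is a field $F\supseteq K$ with a non-archimedean
  absolute value that is trivial on $K$ and has residue field $K$, together
  with an action $\gamma\mapsto\sigma_\gamma$ of $\Gamma$ by $K$-automorphisms
  preserving the absolute value. An element $\xi$ has \emph{weight} $c\in\Zn$
  if $\sigma_\gamma\xi=\gamma^c\xi$ for all $\gamma$.
\end{defi}

In a $\Gamma$-field, \emph{nonzero elements of different weights have different
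absolute values}. Otherwise their quotient would have a weight $c\ne0$ and a
residue $\kappa\in K^*$, and applying $\sigma_\gamma$ would give
$\gamma^c\kappa=\kappa$ for all $\gamma$.

The basic example is the rational function field $K(Y)=K(Y_c:c\in C)$, with
$Y_c$ of weight $c$. We choose positive reals $|Y_c|$ whose logarithms are
linearly independent over $\Q$, and give each polynomial the largest absolute
value of its monomials. The same applies to any subset of the variables.

We say that a vector $\lambda$ \emph{peaks at $u\in P$} if $|\lambda_u|=1$ and
$|\lambda_v|<1$ for all $v\ne u$.

\begin{lemma}\label{LemPeak}
  Let $F$ be a $\Gamma$-field, and let $y\in F^C$ with $y_c$ of weight $c$.
  Then $\ker B_y$ has a basis $(\lambda^{(u)})_{u\in A}$, for some
  $A\subseteq P$, such that $\lambda^{(u)}$ peaks at $u$ and $\lambda^{(u)}_v$
  has weight $u-v$.
\end{lemma}

\paragraph*{Proof.}
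Let $A$ index a Pl\"ucker coordinate of the kernel of largest absolute value.
Take the basis with $\lambda^{(u)}_v=\delta_{uv}$ for $u,v\in A$. By Cramer's
rule, all its entries have absolute value at most $1$. The kernel is stable
under $\lambda\mapsto(\gamma^v\sigma_\gamma\lambda_v)_v$. Comparing the
coordinates in $A$, we see that this map sends $\lambda^{(u)}$ to
$\gamma^u\lambda^{(u)}$. So $\lambda^{(u)}_v$ has weight $u-v$, and for
$v\ne u$ its absolute value cannot be $1$. \proofend

\begin{lemma}\label{LemRows}
  Over any field with a non-archimedean absolute value, let $\lambda$ peak at
  $u$ and $\mu$ at $u'$, and let $C'\subseteq C$. The matrix
  $M(\lambda)=(\lambda_{c-v})_{c\in C',v\in P}$ has rank at least
  $|C'\cap(u+P)|$. The block matrix $(M(\lambda)\mid M(\mu))$ has rank at least
  $|C'\cap((u+P)\cup(u'+P))|$.
\end{lemma}

\paragraph*{Proof.}
In the residue field, the rows indexed by the stated sets are nonzero and have
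disjoint supports. \proofend

\medskip

For $u\in P$, the set $u+P$ contains $d-t$ elements of $C$, and $d-t-\theta$
elements of $C\setminus\{0\}$. We also note the following. If $\partial_z$ is a
$K$-derivation with $\partial_zy_c=z_c$ for all $c\in C$, then
$B_y\lambda=0$ implies
\begin{equation}\label{EqDiff}
  B_y\,\partial_z\lambda=-B_z\lambda,\qquad\text{where }
  (B_z\lambda)_v=\sum_{c\in C}z_c\lambda_{c-v}.
\end{equation}
Since $B_y$ is symmetric, it follows that
\begin{equation}\label{EqIso}
  \mu^{\top}B_z\lambda=0\qquad\text{for all }\lambda,\mu\in\ker B_y.
\end{equation}

\subsection{Characteristic two}

\paragraph*{Proof of Theorem \ref{ThmTwo}.}
If $d$ is even, then $-1\in P$. Taking $y_0=1$ and all other $y_c=0$ makes
$B_y$ a permutation matrix.

Now let $d$ be odd, and take $y=Y$ over $F=K(Y)$. It suffices to show that
$B_Y$ has rank at least $d-1$, since a nonzero minor is nonzero at some point
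of $K^C$. Suppose not. By Lemma \ref{LemPeak}, there are kernel vectors
$\lambda$ and $\mu$ that peak at distinct $u$ and $u'$. By Lemmas
\ref{LemRows} and \ref{LemUnion}, the matrix $(M(\lambda)\mid M(\mu))$ with
$C'=C$ has rank greater than $d$.

Every $z\in F^C$ defines a derivation $\partial_z$ of $F$. Let
$L\subseteq F^{2d}$ be the span of the vectors
$(\partial_z\lambda,\partial_z\mu)$. By \eqref{EqDiff}, $L$ maps linearly onto
the row space of the block matrix, so $\dim L>d$.

On the other hand, \eqref{EqIso} gives $\sum_v\lambda_{c-v}\mu_v=0$ for all
$c\in C$. Differentiating, we find
$$
  \sum_v\bigl(\lambda_{c-v}\,\partial_z\mu_v+\mu_{c-v}\,\partial_z\lambda_v\bigr)=0
  \qquad(c\in C).
$$
This is a linear system of rank greater than $d$ that holds on $L$. Hence
$\dim L<d$, a contradiction. \proofend

\subsection{Odd characteristic}

Assume that we are in one of the cases of Theorem \ref{ThmOdd}. In each case
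$r$ is the least prime factor of $n$. Put $\Delta=\det B_Y\in K[Y]$. Each
$\sigma_\gamma$ multiplies $\Delta$ by a constant. Our first task is to turn
the function field of some component of $\{\Delta=0\}$ into a $\Gamma$-field.
The elimination in the next proof is akin to the one in Arsovski's proof of
Snevily's conjecture \cite{Ar}.

\begin{lemma}\label{LemMonomial}
  If $\Delta\ne0$, the numbers $|Y_c|$ can be chosen so that the largest
  monomial of $\Delta$ contains some variable with an exponent $j$ satisfying
  $0<j<r$.
\end{lemma}

\paragraph*{Proof.}
In cases (i) and (ii), $\Delta$ is homogeneous of degree $d<r$, so any choice
will do.

Consider case (iii), and identify $\Zn$ with $\F_r\times\F_s$. For
$A\subseteq P$, let $\Delta_A$ be the principal minor of $B_Y$ indexed by $A$,
with $\Delta_\emptyset=1$. For $c\in C$, the degree of $\Delta_A$ in $Y_c$ is
at most $|A\cap(c-A)|$, and the coefficient of this power of $Y_c$ is
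$\pm\Delta_{A\setminus(c-A)}$.

By a \emph{step} we mean passing from $A$ to $A\setminus(c-A)$, where
$c=(0,c')$ and at least one element is removed. Such a $c$ is not a unit, so it
lies in $C$. No $c$ can be used twice in a sequence of steps. For
$x\in\F_r^*$, write $A_x=\{x':(x,x')\in A\}$. The property $|A_x|=|A_{-x}|$
holds for $A=P$ and is preserved by steps.

Let $A$ be minimal among the nonempty sets that can be reached from $P$, and
suppose $A_x\ne\emptyset$. Every $c'\in A_x+A_{-x}$ defines a step. By
minimality this step removes all of $A$, so $A_x=c'-A_{-x}$. A nonempty proper
subset of $\F_s$ is fixed by no nonzero translation. Hence there is only one
such $c'$, and $|A_x|=1$. This shows that $|A|\le r-1$.

Let $c_1,\ldots,c_l$ be the steps leading to $A$, and let $c_0$ be a step that
removes all of $A$. For a lexicographic order beginning with
$Y_{c_1}\succ\cdots\succ Y_{c_l}\succ Y_{c_0}$, the leading monomial of
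$\Delta$ contains $Y_{c_0}$ with exponent $|A|$. It becomes the largest
monomial if the numbers $\log|Y_c|$ are positive and decrease fast enough in
this order. \proofend

\begin{lemma}\label{LemField}
  There is an irreducible $h\in K[Y]$ dividing $\Delta$ such that the fraction
  field $F$ of $K[Y]/(h)$ is a $\Gamma$-field in which the image $y_c$ of $Y_c$
  has weight $c$, for all $c\in C$.
\end{lemma}

\paragraph*{Proof.}
If $\Delta=0$, let $h$ be any variable. Otherwise, let $X=Y_{c_0}$ be the
variable given by Lemma \ref{LemMonomial}, with exponent $j$, and put
$\varrho=|Y_{c_0}|$. Let $F_0$ be the $\Gamma$-field generated by the other
variables, and extend its absolute value to an algebraic closure. By the theory
of Newton polygons, $\Delta\in F_0[X]$ has exactly $j$ roots of absolute value
less than $\varrho$, counted with multiplicity.

Consider the pairs consisting of a maximal ideal $\mathfrak h\ni\Delta$ of
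$F_0[X]$ and an extension of the absolute value to $F_0[X]/\mathfrak h$ under
which $X$ has absolute value less than $\varrho$. These pairs are exactly those
induced by the $j$ roots above. So their number is positive and less than $r$.
The group $\Gamma$ permutes them, and a nontrivial orbit would have at least
$r$ elements. Hence every pair is fixed.

Take one pair and put $F=F_0[X]/\mathfrak h$. Then $\Gamma$ acts on $F$ and
preserves the absolute value. The residue field is algebraic over $K$, so it
equals $K$. By Gauss's lemma, $\mathfrak h$ is generated by an irreducible
factor $h$ of $\Delta$ in $K[Y]$. \proofend

\medskip

Fix $h$, $F$ and $y$ as in this Lemma, so that $B_y$ is singular. Let $F'$ be
an extension of $F$ of degree at most $2$, with an extension of the absolute
value. It is separable, as $p$ is odd. Therefore every $z$ in the space
$$
  Z=\Bigl\{z\in(F')^C:\ \sum_cz_c\,\frac{\partial h}{\partial Y_c}(y)=0\Bigr\}
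$$
defines a $K$-derivation $\partial_z$ of $F'$ with $\partial_zy_c=z_c$. The
codimension of $Z$ is at most $1$.

\begin{lemma}\label{LemKey}
  Let $\lambda\in(F')^P$ be a kernel vector of $B_y$ that peaks at some $u$.
  For every $a\in\F_q^*$ there is a $c\in C\setminus\{0\}$ with
  $Q_c(a\lambda)\ne0$.
\end{lemma}

\paragraph*{Proof.}
Let $L$ be the span of $\lambda$ and of all $\partial_z\lambda$ with $z\in Z$.
By Lemma \ref{LemRows}, the linear map $z\mapsto B_z\lambda$ has rank at least
$d-t$. Its restriction to $Z$ thus has rank at least $d-t-1$. By
\eqref{EqDiff}, we get $\dim B_yL\ge d-t-1$. As $\lambda$ is a nonzero kernel
vector in $L$, it follows that $\dim L\ge d-t$.

Suppose $Q_c(a\lambda)=0$ for all $c\in C\setminus\{0\}$. Differentiating and
dividing by $2$, we see that every $\mu\in L$ satisfies
$$ \sum_v(a\lambda)_{c-v}\,a_v\mu_v=0\qquad(c\in C\setminus\{0\}). $$
The vector $a\lambda$ also peaks at $u$, and the $a_v$ are nonzero. By Lemma
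\ref{LemRows}, this system has rank at least $d-t-\theta$, so
$\dim L\le t+\theta$. Hence $d\le2t+\theta$, which contradicts Lemma
\ref{LemCyc}. \proofend

\begin{lemma}\label{LemCorank}
  The kernel of $B_y$ has dimension $1$.
\end{lemma}

\paragraph*{Proof.}
Suppose the basis of Lemma \ref{LemPeak} contains two vectors $\lambda$ and
$\mu$, peaking at $u\ne u'$. By \eqref{EqIso}, the form $\sum_cz_cQ_c$ vanishes
on the kernel for all $z$ in a subspace of $F^C$ of codimension at most $1$. So
there is a $c_1\in C$ such that, on the kernel, every $Q_c$ with $c\in C$ is a
multiple of $Q_{c_1}$. By Lemma \ref{LemKey} with $a=1$, the form $Q_{c_1}$
vanishes at no peaking kernel vector, even over a quadratic extension of $F$.

Write
$$ Q_{c_1}(\lambda+x\mu)=\beta_0+\beta_1x+\beta_2x^2. $$
Then $\beta_0\beta_2\ne0$. The three coefficients have weights $2u-c_1$,
$u+u'-c_1$ and $2u'-c_1$, which are distinct because $n$ is odd. Hence their
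absolute values are distinct, and a root $x$ of this polynomial cannot have
$|x|=1$. If $|x|<1$, then $\lambda+x\mu$ peaks at $u$. If $|x|>1$, then
$\mu+x^{-1}\lambda$ peaks at $u'$. In both cases $Q_{c_1}$ vanishes at a
peaking kernel vector, a contradiction. \proofend

\paragraph*{Proof of Theorem \ref{ThmOdd}.}
By Lemmas \ref{LemPeak} and \ref{LemCorank}, the kernel of $B_y$ is spanned by
a peaking vector $\lambda\in F^P$. Applying Lemma \ref{LemKey} to $1$ and to
$a$, we find $c,c'\in C\setminus\{0\}$ with $Q_c(\lambda)\ne0$ and
$Q_{c'}(a\lambda)\ne0$. Consider the $K$-subalgebra of $F$ generated by the
entries of $y$ and $\lambda$, the inverses of these two values, and the inverse
of a nonzero minor of $B_y$ of order $d-1$. By the Nullstellensatz it has a
$K$-algebra homomorphism to $K$. The image of $y$ is suitable for $a$.
\proofend

\section{Proof of Theorems \ref{Thm1} and \ref{Thm2}}\label{SecProof}

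Now let $n>1$ be any integer prime to $p$. The following Lemma extends the
bound of Winterhof quoted in the introduction, which is the case
$m=\gcd(n,p-1)$.

\begin{lemma}\label{LemReduce}
  If $m$ divides $n$, then $G(n)/d(n)\le G(m)/d(m)$.
\end{lemma}

\paragraph*{Proof.}
The first $d(n)/d(m)$ powers of a primitive $n$th root of unity form a basis of
$\F_{p^{d(n)}}$ over $\F_{p^{d(m)}}$. Write each coordinate with respect to
this basis as a sum of at most $G(m)$ $m$th roots of unity. \proofend

\medskip

Proposition \ref{PropOdd} and Theorem \ref{ThmOdd} together show that
\begin{equation}\label{EqStrict}
  G(n)<\tfrac12d(n)(p-1)\qquad\text{in cases (i)--(iii) of Theorem
  \ref{ThmOdd}}.
\end{equation}

\paragraph*{Proof of Theorem \ref{Thm1}.}
By Lemma \ref{LemReduce}, we may assume that $n$ is prime. If $p$ is a
primitive root modulo $n$, the bound holds with equality by \cite{WW}. For all
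other odd $p$, it follows from \eqref{EqStrict}.

For $p=2$, Proposition \ref{PropTwo} and Theorem \ref{ThmTwo} leave only the
case where $d=(n-1)/2$ is odd. Then $P$ is the set of quadratic residues and
$n\equiv7\pmod8$. The number $G(n)$ is the covering radius of the binary code
whose parity check matrix has the elements of $\Gamma$ as its columns. This is
a quadratic residue code, and for $n\equiv7\pmod8$ all weights in its dual are
divisible by $4$ \cite[Chapter 16]{MWS}. By Delsarte's bound \cite{De}, the
covering radius of a linear code is at most the number of nonzero weights of
its dual. Hence $G(n)\le(n-3)/4<d/2$. \proofend

\paragraph*{Proof of Theorem \ref{Thm2}.}
If $n$ is a prime power and $p$ is a primitive root modulo $n$, then $n$ is
$2$, $4$ or odd, and equality holds by \cite{WW,Ko}.

Suppose that $n$ is not of this form. By Lemma \ref{LemReduce}, it suffices to
find a divisor $m>1$ of $n$ with $G(m)<d(m)(p-1)/2$. If $p$ fails to be a
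primitive root modulo an odd prime $r\mid n$, then $m=r$ is covered by
\eqref{EqStrict}. So assume that $p$ is a primitive root modulo every odd prime
divisor of $n$. Four cases remain.

If $n$ has two odd prime divisors $r<s$, take $m=rs$ and use \eqref{EqStrict}.

If $n$ is a power of an odd prime $r$, then $r^2\mid n$ and $p$ is not a
primitive root modulo $r^2$. So $d(r^2)=r-1$, and \eqref{EqStrict} applies to
$m=r^2$.

If $2r\mid n$ for an odd prime $r$, take $m=2r$, so that $d(m)=r-1$. The second
exact formula of \cite{WW} gives $G(2r)=\lfloor pr/4-p/(4r)\rfloor$ for $r<p$,
and $G(2r)=\lfloor pr/4-r/(4p)\rfloor$ for $r>p$. As $(p-2)(r-2)>2$, we have
$G(2r)<pr/4<(p-1)(r-1)/2$.

Finally, let $n$ be a power of $2$. If $p\equiv1\pmod4$, then $m=4$ divides
$n$. If $p\equiv3\pmod4$, then $m=8$ divides $n$. In both cases the roots of
unity of order $m$ and $m/2$ generate the same field. Put $N=d(m)(p-1)/2$. The
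elements that are not sums of fewer than $N$ roots of unity of order dividing
$m/2$ are $\pm\frac{p-1}2$ in the first case, and
$\frac{p-1}2(\pm1\pm\sqrt{-1})$ in the second. So there are $m/2$ of them. The
elements that are not sums of fewer than $N$ $m$th roots of unity lie among
these, and they form a union of cosets of size $m$. Hence there are none, and
$G(m)<N$. \proofend

\end{document}
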